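\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Countably Based Stably Compact Dcpos Have $2^{2^{\aleph_0}}$ Maximal Cartesian Closed Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

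\begin{abstract}
By Jung's classification, the countably based pointed domains have exactly one maximal cartesian closed full subcategory. Jia, Jung, and Li began to extend this classification to locally compact sober dcpos. We prove that the pointed dcpos with a second countable stably compact Scott space have exactly $2^{2^{\aleph_0}}$ maximal cartesian closed full subcategories, and that the same holds with ``locally compact sober'' in place of ``stably compact''. The categories are separated by the meet-continuity of a second-order function space. For every set $S$ of positive integers we construct a compact semilattice $K_S$ and an FS-domain $Y_S$. If $S\setminus S'$ is finite, then $[K_S\to Y_{S'}]$ is an FS-domain. Otherwise $[[K_S\to Y_{S'}]\to Y_{S'}]$ is not even meet-continuous.
\end{abstract}

\begin{keyword}
Cartesian closed category \sep meet-continuity \sep Scott function space \sep stably compact dcpo \sep FS-domain \sep compact semilattice
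\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A class of dcpos can interpret all higher-order types only if it is closed under products and Scott function spaces. For domains, the maximal classes of this kind are known. Smyth \cite{Smyth} showed that the bifinite domains form the largest one among the pointed $\omega$-algebraic domains. Jung \cite{JungCCC,Jung90} proved that a cartesian closed category of pointed domains consists of FS-domains or of L-domains, and that the FS-domains form the largest one in the countably based case.

It is natural to ask how much of this classification depends on continuity. Jia et al.\ \cite{JJKLZ} showed that quasicontinuous domains give no new cartesian closed categories. Jia, Jung, and Li \cite{JJL} went on to the pointed dcpos that are locally compact and sober in the Scott topology; see also \cite{JiaThesis}. They proved that a cartesian closed category of such dcpos consists of stably compact dcpos or of L-dcpos. Their dichotomy corresponds to the first half of Jung's argument. It leaves open whether the second half, a short list of maximal categories, has an analogue.

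Meet-continuity is the main tool in this problem, because a dcpo with a core-compact self-function space is meet-continuous \cite{JJL}. Function spaces into meet-continuous semilattices are meet-continuous by a result of Kou, Liu, and Luo \cite{KLL}. For other targets, the difference between RB-domains and FS-domains found by Chen, Kou, and Lyu \cite{CKL} becomes important. He, Li, Zhou, and Zhou \cite{HLZZ} characterized the RB-domains as the domains $X$ for which $[X\to-]$ preserves meet-continuity, following Chen's theorem on the preservation of continuity \cite{ChenFunction}. Luan and Li \cite{LuanLi} proved that $[X\to Y]$ is an RB-domain whenever $Y$ is an RB-domain and $X$ is a stably compact web space, and that such an $X$ need not be a domain.

In this paper we show that the classification fails as badly as cardinality allows, already on the stably compact side and already in the countably based case. Write $\mathfrak c=2^{\aleph_0}$.

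\begin{theorem}\label{thm:main}
The category of pointed dcpos with a second countable stably compact Scott space has exactly $2^{\mathfrak c}$ maximal cartesian closed full subcategories. So has the category of pointed dcpos with a second countable locally compact sober Scott space.
\end{theorem}

Enlarging the ambient category does not help. No two of the $2^{\mathfrak c}$ categories that we construct lie in a common cartesian closed category of core-compact dcpos, or of meet-continuous dcpos. They are built from the following objects.

\begin{theorem}\label{thm:pairs}
There are metrizable compact semilattices $K_S$ and countably based pointed FS-domains $Y_S$, indexed by the sets $S\subseteq\N$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $S\setminus S'$ is finite, then $[K_S\to Y_{S'}]$ is an FS-domain.
\item If $S\setminus S'$ is infinite, then $[[K_S\to Y_{S'}]\to Y_{S'}]$ is not meet-continuous.
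\end{enumerate}
\end{theorem}

Both parts concern \emph{approximate infima}. These are monotone operators that assign to a function an element close to the infimum of its values on a small neighbourhood. The semilattice $K_S$ fails to be continuous at a sequence of widely separated scales, indexed by $S$. The domain $Y_{S'}$ contains formal approximate infima for the scales in $S'$, and a graph of large girth shows that it has none for the other scales.

Several ingredients come from earlier work. The semilattices $K_S$ are variants of Lawson's compact semilattice without small semilattices \cite{Lawson70}. Lemma~\ref{lem:grid} is a discrete form of Chen's obstruction to finite-valued approximation \cite{ChenCone} for the cone over a square; compare \cite{Abbadini}. Lemma~\ref{lem:sparse} is a form of the sparse incomparability lemma \cite{NR,FV}.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:trees} constructs the domains $Y_S$. Section~\ref{sec:semilattices} introduces classes of compact semilattices that are closed under function spaces. Sections~\ref{sec:positive} and~\ref{sec:negative} prove the two parts of Theorem~\ref{thm:pairs}, and Section~\ref{sec:count} deduces Theorem~\ref{thm:main}.

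\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{AJ,Gierz,GL}. We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and $\exp_r$ is the $r$-fold iterate of $x\mapsto2^x$. Dcpos are nonempty, $[X\to Y]$ is the dcpo of Scott-continuous maps, and $\Up x=\{y:x\ll y\}$. A dcpo is \emph{meet-continuous} if, whenever $D$ is directed and $x\le\bigvee D$, each Scott-open neighbourhood of $x$ meets $\dn x\cap\dn D$.

A \emph{cartesian closed category of dcpos} is a class closed under isomorphisms, finite products and function spaces. Up to isomorphic copies of objects, these are the cartesian closed full subcategories of the category of dcpos \cite{Smyth,JungCCC}. We use the following result.

\begin{proposition}[\cite{JJL}]\label{prop:JJL}
If $[X\to X]$ is core-compact in its Scott topology, then the dcpo $X$ is meet-continuous.
\end{proposition}

A map $q:X\to X$ is \emph{finitely separated} if there is a finite set $M$ such that each $x$ has some $m\in M$ with $q(x)\le m\le x$. If $q$ is also Scott-continuous, then $q(x)\ll x$. An \emph{FS-domain} is a dcpo whose identity is a directed supremum of Scott-continuous finitely separated maps. The countably based pointed FS-domains form a cartesian closed category $\omega\mathbf{FS}$.

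A \emph{compact pospace} is a compact Hausdorff space with a closed partial order. We need these standard facts \cite[Chapter~VI]{Gierz}.
\begin{itemize}
\item Directed sets converge to their suprema, and filtered sets to their infima. The set $\dn y$ is the intersection of the closed lower sets that contain an open lower neighbourhood of $y$, and dually.
\item The open upper sets form a stably compact topology, whose compact saturated sets are the closed upper sets. Every stably compact space arises in this way from its patch topology. It is second countable if and only if the patch topology is metrizable.
\item A $T_0$ space is stably compact if and only if it is locally compact and every ultrafilter has a greatest limit.
\item An FS-domain with its Lawson topology is a compact pospace whose open upper sets are the Scott-open sets.
\end{itemize}
Spaces carry their specialization order. The \emph{compact-open topology} on $[X\to Y]$ is generated by the sets $\{f:f(Q)\subseteq U\}$, with $Q$ Scott compact and $U$ Scott open. It is coarser than the Scott topology. It is second countable if $X$ is locally compact and both $X$ and $Y$ are second countable.

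The following is one of Ern\'e's web conditions \cite{Erne}. It holds in every domain.
\begin{itemize}
\item[(W)] Each open neighbourhood $V$ of a point contains an open neighbourhood $V'$ of that point such that any two elements of $V'$ have a common lower bound in $V$.
\end{itemize}

\begin{lemma}\label{lem:limit}
Let $X$ satisfy \textup{(W)}, let $Y$ be a compact pospace with a greatest element, and let $\mathfrak p$ be an ultrafilter on a set of monotone maps $X\to Y$. Call a closed upper set $Q\subseteq Y$ a \emph{bound at $x$} if $\{g:g(V)\subseteq Q\}\in\mathfrak p$ for some open $V\ni x$. Then the intersection of the bounds at $x$ has a least element $f(x)$. An open upper set contains $f(x)$ if and only if it contains a bound at $x$, and its inverse image under $f$ is open.
\end{lemma}

\begin{proof}
The bounds at $x$ are closed under finite intersections, and their intersection $R$ contains the greatest element. Suppose that $y_1,y_2\in R$ have no common lower bound in $R$. By compactness there are open lower sets $O_i\ni y_i$ and a bound $Q$, witnessed by some $V$, with $O_1\cap O_2\cap Q=\varnothing$. Choose $V'$ by (W). Neither $Y\setminus O_1$ nor $Y\setminus O_2$ is a bound at $x$. Hence some $g$ satisfies $g(V)\subseteq Q$ and $g(x_i)\in O_i$ for suitable $x_1,x_2\in V'$. It maps a common lower bound of $x_1,x_2$ in $V$ into $O_1\cap O_2\cap Q$, a contradiction.

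Thus $R$ is closed and filtered, so it has a least element. The second assertion follows by compactness. The last one holds because a bound at $x$ witnessed by $V$ is a bound at each point of $V$.
\end{proof}

When $\mathfrak p$ is the principal ultrafilter at $\varphi$, we denote $f$ by $\varphi^-$. Then $\varphi^-\le\varphi$, and $\varphi\mapsto\varphi^-$ is monotone. If $\varphi\ge y$ on an open set, then also $\varphi^-\ge y$ on that set.

\section{A family of FS-domains}\label{sec:trees}

Give $\R^4$ the coordinatewise order and the maximum norm. Let $e_1,\ldots,e_4$ be the standard basis, and put
\[
\one=(1,1,1,1),\qquad \ell(u)=u_1+u_2-u_3-u_4,\qquad H=\ker\ell .
\]
Note that $\one\in H$. For a negative power of two $\eps$, let
\[
\Gamma_\eps=\{u\in\eps\mathbb Z^4:\ell(u)\in\{0,\eps\}\}.
\]
For $u,u'\in\Gamma_\eps$ we write $u\to u'$ if $u'=u+\eps e_i$ for some $i$. The value of $\ell$ alternates along arrows, and $u\le u'$ holds if and only if there is a directed path from $u$ to $u'$. The function $\rk(u)=(8+\sum_iu_i)/\eps$ increases by one along each arrow. On $\Gamma_\eps\cap[-2,2]^4$ it takes values in $[0,16/\eps]$.

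Although $\Gamma_\eps$ lies within $\eps$ of $H$, no monotone map moves it into $H$ with a small error.

\begin{lemma}\label{lem:grid}
If $\eps\le1/4$ and $q:\Gamma_\eps\cap[-1,1]^4\to H$ is monotone, then $\lVert q(u)-u\rVert\ge1/32$ for some $u$.
\end{lemma}

\begin{proof}
Let $\beta$ be the maximum of $\lVert q(u)-u\rVert$, and let $F$ be the set of $u\in\Gamma_\eps\cap H$ with $|u_1|,|u_2|,|u_3|\le1/4$. For $i\in\{1,2\}$ and $j\in\{3,4\}$ put
\[
v_i=\frac1{\eps|F|}\sum_{u\in F}\bigl(q(u+\eps e_i)-q(u)\bigr),\quad
v_j=\frac1{\eps|F|}\sum_{u\in F}\bigl(q(u)-q(u-\eps e_j)\bigr).
\]
These vectors are nonnegative and lie in $H$. The symmetric difference of $F+\eps e_i$ and $F-\eps e_j$ has at most $8\eps|F|$ elements. Hence
\[
\lVert v_i+v_j-e_i-e_j\rVert\le8\beta .
\]
The pairs $(1,4)$ and $(1,3)$ show that the third and fourth coordinates of $v_1$ are at most $8\beta$. Since $v_1\in H$, its first coordinate is at most $16\beta$. The pair $(2,3)$ shows that the first coordinate of $v_3$ is at most $8\beta$. The first coordinate of $v_1+v_3$ is at least $1-8\beta$, so $32\beta\ge1$.
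\end{proof}

We include the usual probabilistic proof of the next lemma; see \cite{NR,FV}.

\begin{lemma}\label{lem:sparse}
Let $B$ be a finite acyclic directed graph and let $\chi,g\in\N$. There are arbitrarily large finite directed graphs $G$ with an arrow-preserving map $\pi:G\to B$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the undirected graph underlying $G$ has no cycle of length at most $g$;
\item for every colouring of the vertices of $G$ with $\chi$ colours, one can choose $b_u\in\pi^{-1}(u)$ for $u\in B$ so that each arrow $u\to u'$ is the image of an arrow $b\to b'$, where $b$ has the colour of $b_u$ and $b'$ has the colour of $b_{u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the vertex set $B\times[M]$ with $M$ large. For each arrow $u\to u'$, insert each arrow $(u,i)\to(u',i')$ independently with probability $M^{-1+1/(2g)}$. The expected number of cycles of length at most $g$ is $O(M^{1/2})$. Consider two sets of at least $M/\chi$ vertices, lying over the two ends of an arrow. By the Chernoff bound, they are joined by fewer than $M$ arrows with probability at most $\exp(-M^{1+1/(2g)}/(8\chi^2))$. There are at most $|B|^24^M$ such pairs.

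Hence some outcome has fewer than $M$ short cycles and at least $M$ arrows between every such pair. Delete one arrow from each short cycle. For (ii), choose $b_u$ with a most frequent colour in its fibre.
\end{proof}

We now define the domains. Suppose that for each $k\in\N$ we are given a nonempty finite alphabet $\Sigma_k$, an integer $N_k\ge5$ and a real number $\sigma_k>0$. A \emph{context} of depth $k$ and length $m\ge0$ is a nonempty subset of $\Sigma_k^m$ with at most $N_k$ elements.

A \emph{$k$-tree} is either the symbol $\top$ or a triple
\[
y=(p,m,(y_I)_I).
\]
Here $p=p(y)\in\R^4$ is the \emph{position}, the integer $m=m(y)\ge0$ is the \emph{counter}, $I$ ranges over the contexts of depth $k$ and length $m$, and each $y_I$ is a $(k+1)$-tree. Thus $y$ is a finitely branching labelled tree, in general infinite, whose root has depth $k$. We write $y+s\one$ for the \emph{translate} obtained by adding $s\one$ to every position.

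Define preorders $\le_n$ on $k$-trees as follows. In each of them $\top$ lies strictly above all other trees. For $y,y'\ne\top$, the relation $y\le_0y'$ means $p(y)\le p(y')$. The relation $y\le_{n+1}y'$ means that $p(y)\le p(y')$ and
\[
m(y)>m(y'),\quad\text{or}\quad m(y)=m(y')\text{ and }y_I\le_ny'_I\text{ for all }I.
\]
The intersection $\le$ of these preorders is a partial order, and it satisfies the same recursion. So a drop of the counter removes all conditions on the subtrees.

\begin{definition}\label{def:admissible}
Put $\nu(p)=3-p_1$. A tree is \emph{admissible} if, for every $k$, each of its nodes $(p,m,(y_I)_I)$ of depth $k$ satisfies:
\begin{itemize}
\item[(T1)] $p\le3\one$, $\ m\le2^k\nu(p)$ and $|\ell(p)|\le\sigma_k\nu(p)$;
\item[(T2)] $y_I\le y_J$ whenever $I\supseteq J$, and $p\le p(y_I)$ whenever $y_I\ne\top$;
\item[(T3)] some word $w$, called a \emph{witness}, has $y_{\{w\}}\ne\top$ and $p(y_{\{w\}})\le p+\sigma_k\nu(p)\one$.
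\end{itemize}
The poset $Y$ consists of $\top$, the admissible $1$-trees whose position lies in $(-3,3]^4$, and a new least element $\bot$.
\end{definition}

All positions in a tree of $Y$ lie in $[-3,3]^4$, so $\nu\le6$ at every node. For $\zeta>0$, the \emph{$(k,\zeta)$-outline} of such a tree records the counters down to depth $k$, the occurrences of $\top$ down to depth $k+1$, and the positions down to depth $k+1$ rounded down to $\zeta\mathbb Z^4$. The number of outlines has a finite bound depending only on $\zeta$ and on $|\Sigma_i|$ and $N_i$ for $i\le k$.

For $j\in\N$ we define an operation $\delta_j$ on trees. It subtracts $2^{-j}\one$ from every position. In addition, at each node of depth $j$ it raises the counter by one and attaches to a context $I$ the subtree of the old context $I'$, where $I'$ arises from $I$ by deleting the first letter of each word. This operation is monotone and preserves admissibility. We regard it as a map $Y\to Y$ by fixing $\bot$ and $\top$ and replacing values outside $Y$ by $\bot$.

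\begin{proposition}\label{prop:Y}
The poset $Y$ belongs to $\omega\mathbf{FS}$. The maps $\delta_j$ are Scott-continuous and increase to $\id_Y$, and $\delta_j(y)\ll y$. For each $j$ there is a finite partition of $Y$ such that $\delta_j(y)\le y'$ whenever $y$ and $y'$ lie in the same class.
\end{proposition}

\begin{proof}
Consider $\top$ together with the admissible $1$-trees of position at least $-3\one$. Let convergence mean that, down to each finite depth, the counters and the occurrences of $\top$ are eventually constant and the positions converge. The order and the conditions (T1)--(T3) are closed, so this is a compact pospace. The set $Y\setminus\{\bot\}$ is an open upper subset. Hence $Y$ is a dcpo, and directed sets in $Y\setminus\{\bot\}$ converge to their suprema. The monotone map $\delta_j$ is continuous on the open upper set where its value is not $\bot$, so it is Scott-continuous.

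Suppose that $y,y'$ have the same counters and occurrences of $\top$ down to depth $j$, and that the corresponding positions differ by at most $2^{-j}$. Then $\delta_j(y)\le y'$, because the comparison stops at depth $j$, where the counter drops. This gives $\delta_j(y)\ll y$ and shows that the $(j,2^{-j})$-outlines provide the required partition. The same comparison gives $\delta_j\le\delta_{j+1}$. Since $\delta_j(y)$ converges to $y$, the supremum is $\id_Y$.

Choose a representative $y_0$ of the class of $y$. Then $\delta_j^2(y)\le\delta_j(y_0)\le y$. Hence the maps $\delta_j^2$ are finitely separated, and their separating sets together form a countable basis.
\end{proof}

It remains to fix the constants. Put $\eta=2^{-10}$, $\eps_0=1$, $R_1=1$ and $R_{k+1}=(6\cdot2^k+1)R_k$. For $k=1,2,\ldots$ make the following choices in the order given. The sequences $\rho_k,\sigma_k,\eps_k$ are to be decreasing sequences of powers of two, and $n_k,T_k$ are to be strictly increasing sequences of integers that are at least $5$.
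\begin{itemize}
\item[(C1)] Choose $\rho_k$ with $R_{k+1}\rho_k\le2^{-k}\eta$, and put $N_k=(8/\rho_k)^4$.
\item[(C2)] Choose $\sigma_k$ with $6R_{k+1}\sigma_k\le2^{-k}\eta$ and $200\sigma_k\le\eta\eps_{k-1}$.
\item[(C3)] Choose $n_k\ge a_1\cdots a_{k-1}$ with $n_k^{\theta_k}\ge N_k$, where $\theta_k=2^{-k^2}\sigma_1\cdots\sigma_k$.
\item[(C4)] Choose $\eps_k\le\min\{\rho_k/2,\ \eta n_k^{-k}\}$, and put $B_k=\Gamma_{\eps_k}\cap[-2,2]^4$.
\item[(C5)] Let $\chi_k$ bound the number of $(k,\eta\eps_k/32)$-outlines for all alphabets with $|\Sigma_i|\le a_i$ for $i<k$ and $|\Sigma_k|=1$. Choose $\pi:G_k\to B_k$ by Lemma~\ref{lem:sparse} with $\chi=\chi_k$ and $g=32/\eps_k$. Put $T_k=|G_k|$ and $a_k=\exp_k(T_k)$.
\end{itemize}

\begin{definition}
For $S\subseteq\N$, let $Y_S$ be the domain $Y$ obtained from these $N_k$ and $\sigma_k$ with $|\Sigma_k|=a_k$ for $k\in S$ and $|\Sigma_k|=1$ for $k\notin S$.
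\end{definition}

\section{Function spaces between compact semilattices}\label{sec:semilattices}

By a \emph{compact semilattice} we mean a compact metrizable space with a continuous meet operation and a greatest element. It is a compact pospace and a complete lattice. The first assertion below is due to Lawson \cite{Lawson73}.

\begin{lemma}\label{lem:scott}
In a compact semilattice $K$, the Scott-open sets are the open upper sets. The Scott space of $K$ satisfies \textup{(W)}.
\end{lemma}

\begin{proof}
Closed lower sets are Scott closed, since directed sets converge. Conversely, let $A$ be Scott closed and let $x_n\in A$ converge to $x$. After passing to a subsequence, $z\wedge x_n$ and $z\wedge x$ are at distance at most $2^{-n}$ for all $z$. Then $y_n=x\wedge\bigwedge_{i\ge n}x_i$ is within $2^{1-n}$ of $x$. The $y_n$ lie in $A$ and increase to $x$, so $x\in A$.

If $V\ni x$ is an open upper set, its inverse image under $\wedge$ is an open set containing $\up x\times\up x$. By compactness it contains $V'\times V'$ for an open upper set $V'\ni x$. This gives (W).
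\end{proof}

\begin{lemma}\label{lem:exp}
Let $K$ be a compact semilattice, and let $X$ be a compact semilattice or a countably based domain. Then $[X\to K]$ is a compact semilattice, and its Scott topology is the compact-open topology.
\end{lemma}

\begin{proof}
Give $[X\to K]$ the compact-open topology, which is second countable. For an ultrafilter $\mathfrak p$ on it, let $f$ be given by Lemma~\ref{lem:limit}. If $f(Q)\subseteq U$ with $Q$ compact, then $Q$ is covered by finitely many open sets that witness bounds contained in $U$. Hence $\mathfrak p$ converges to $f$.

Let $f'$ be another limit and let $f'(x)\in U$. Choose a compact saturated neighbourhood $Q'\subseteq U$ of $f'(x)$, and a compact neighbourhood of $x$ that $f'$ maps into the interior of $Q'$. Then $Q'$ is a bound at $x$, so $f(x)\in U$. Thus $f$ is the greatest limit.

For $V$ open and $Q'$ compact saturated, the set $\{g:g(V)\subseteq Q'\}$ contains the greatest limit of each ultrafilter to which it belongs. Finite intersections of these sets are therefore compact, and they provide neighbourhood bases. So $[X\to K]$ is stably compact.

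Since $X$ is locally compact, the pointwise meet is continuous for the compact-open topology. Suppose that $f_i\to f$, $g_i\to g$ and $f_i\wedge g_i\to h$ in the patch topology. The continuity just noted gives $h\ge f\wedge g$, and closedness of the order gives $h\le f\wedge g$. Hence the meet is patch-continuous. Now apply Lemma~\ref{lem:scott}.
\end{proof}

In a continuous lattice, the meet of any number of points of a small neighbourhood stays in a given neighbourhood. The next definition restricts the scales at which this may fail.

\begin{definition}\label{def:tame}
Let $K$ be a compact semilattice, $V\subseteq K$, and $U\subseteq K$ an upper set. A \emph{labelling of $V$ for $U$} is a sequence of maps $\lambda_k:V\to[E_k]$ such that $\bigwedge Z\in U$ for every nonempty finite $Z\subseteq V$ with
\[
|\lambda_k(Z)|\le n_k\quad\text{for all }k.
\]
It is \emph{$S$-bounded} if there is $r$ such that, for all but finitely many $k$, we have $E_k\le\exp_r(T_k)$ if $k\in S$, and $E_k=1$ if $k\notin S$. We call $K$ \emph{$S$-tame} if, for each Scott-open $U$ and each $x\in U$, some Scott-open $V\ni x$ has an $S$-bounded labelling for $U$.
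\end{definition}

If $S\setminus S'$ is finite, then every $S$-tame semilattice is $S'$-tame.

\begin{lemma}\label{lem:trim}
Let $K$ be $S$-tame and let $k_0\in\N$. The labellings in Definition~\ref{def:tame} can be chosen so that $2^{E_k}\le a_k$ for all $k$, and $E_k=1$ whenever $k<k_0$ or $k\notin S$.
\end{lemma}

\begin{proof}
Take an $S$-bounded labelling of $V\ni x$. After enlarging $k_0$, the requirements hold for $k\ge k_0$. Call $(\lambda_k(z))_{k<k_0}$ the prefix of $z$, and let $m$ be the number of possible prefixes. By (W), there is a Scott-open $V'\ni x$ such that any $m$ points of $V'$ have their meet in $V$.

There is a prefix $e$ such that each $z\in V'$ lies above some $z^*\in V$ with prefix $e$. Otherwise choose a counterexample $z_e$ for each $e$; the prefix of $\bigwedge_ez_e\in V$ then gives a contradiction. Label $z\in V'$ by $\lambda_k(z^*)$ for $k\ge k_0$, and trivially for $k<k_0$.
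\end{proof}

\begin{proposition}\label{prop:tame}
If $K$ and $K'$ are $S$-tame and $D$ is a countably based domain, then $K\times K'$, $[D\to K]$ and $[K\to K']$ are $S$-tame.
\end{proposition}

\begin{proof}
Labellings pull back along meet-preserving maps. Finitely many $S$-bounded labellings of sets $V_i$ for $U_i$ give an $S$-bounded labelling of $\bigcap V_i$ for $\bigcap U_i$, by taking tuples of labels. This settles $K\times K'$. It also settles $[D\to K]$, where the compact-open topology is the topology of pointwise convergence.

Let $f_0\in[K\to K']$ and $f_0(Q)\subseteq U$, with $Q$ compact and $U$ Scott open. By the preceding remark and compactness, it suffices to do the following for each $x\in Q$: find open sets $V\ni x$ and $\mathcal V\ni f_0$, and an $S$-bounded labelling of $\mathcal V$ for $\{f:f(V)\subseteq U\}$.

Choose $V'\ni f_0(x)$ with a labelling $\lambda'_k:V'\to[E'_k]$ for $U$ as in Lemma~\ref{lem:trim}. Choose a compact saturated neighbourhood $C$ of $x$ with $f_0(C)\subseteq V'$, and $V\ni x$ with an $S$-bounded labelling $\lambda_k:V\to[E_k]$ for $C$. Put $\mathcal V=\{f:f(C)\subseteq V'\}$.

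For $e=(e^1,\ldots,e^k)\in[E_1]\times\cdots\times[E_k]$, let $\mathcal Z(e)$ consist of the nonempty finite $Z\subseteq V$ such that
\[
\lambda_j(Z)=\{e^j\}\quad(j\le k),\qquad|\lambda_j(Z)|\le\prod_{k<i<j}E'_i\quad(j>k).
\]
Fix $f\in\mathcal V$. We construct maps $\Lambda_k(f):[E_1]\times\cdots\times[E_k]\to[E'_k]$ such that the following holds for every $k$ and every $e$ of length $k$.
\begin{itemize}
\item[$(*)$] For each $Z\in\mathcal Z(e)$ there is $y\in V'$ with $y\le f(\bigwedge Z)$ and $\lambda'_j(y)=\Lambda_j(f)(e^1,\ldots,e^j)$ for all $j\le k$.
\end{itemize}
For $k=0$, condition (C3) gives $\bigwedge Z\in C$, and we take $y=f(\bigwedge Z)$. Now let $e$ have length $k+1$, and suppose that no value $c\in[E'_{k+1}]$ of $\Lambda_{k+1}(f)(e)$ makes $(*)$ true. Choose a counterexample $Z_c\in\mathcal Z(e)$ for each $c$. The union of the $Z_c$ belongs to $\mathcal Z(e^1,\ldots,e^k)$, so $(*)$ supplies an element $y$ for it. Then $y\le f(\bigwedge Z_c)$ for $c=\lambda'_{k+1}(y)$, a contradiction. This completes the construction.

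We use $\Lambda_k(f)$ as the $k$-th label of $f$. The number of labels is $(E'_k)^{E_1\cdots E_k}$. It equals $1$ for $k\notin S$, and it is at most $\exp_{r+3}(T_k)$ for large $k$ if $r$ works for both given labellings.

Let $F\subseteq\mathcal V$ be finite and nonempty with $|\Lambda_k(F)|\le n_k$ for all $k$, and let $z\in V$. Choose $k$ with $n_k\ge|F|$. Apply $(*)$ to $Z=\{z\}$ and $e=(\lambda_1(z),\ldots,\lambda_k(z))$ to obtain $y_f\le f(z)$ for $f\in F$. For every $j$, the elements $y_f$ have at most $n_j$ different labels $\lambda'_j$. Hence their meet lies in $U$, and so does $(\bigwedge F)(z)$.
\end{proof}

For $A\subseteq G_k$ put $q_k(A)=\max\{0,1-k^{-1}\log_{n_k}|A|\}$, with $q_k(\varnothing)=1$. Then
\begin{equation}\label{eq:quality}
q_k(A^1\cup\cdots\cup A^n)\ge\min_iq_k(A^i)-1/k\qquad(n\le n_k).
\end{equation}
Following the pattern of \cite{Lawson70}, let
\[
K_S=\bigl\{(t,(A_k)_{k\in S}):t\in[0,1],\ A_k\subseteq G_k,\ t\le q_k(A_k)\text{ for all }k\in S\bigr\}.
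\]
It carries the product topology. We order $t$ as usual and the sets $A_k$ by reverse inclusion.

\begin{proposition}\label{prop:K}
$K_S$ is an $S$-tame compact semilattice.
\end{proposition}

\begin{proof}
The set $K_S$ is closed in a compact metrizable product. The meet of $(t,A)$ and $(t',A')$ has the components $A_k\cup A'_k$ and the first coordinate
\[
\min\bigl\{t,t',\inf_kq_k(A_k\cup A'_k)\bigr\}.
\]
By \eqref{eq:quality}, omitting the terms with $k\ge k_0$ changes this number by at most $1/k_0$. So the meet is continuous.

A Scott-open neighbourhood $U$ of $(t,A)$ contains a set
\[
U_\beta=\{(t',A'):t'>t-\beta,\ A'_k\subseteq A_k\text{ for }k<k_0\}
\]
with $\beta>0$, and we may assume $1/k_0<\beta/2$. Label the points of $U_{\beta/2}$ by $A'_k$ for $k\in S$ with $k\ge k_0$, and trivially otherwise. By \eqref{eq:quality} this is a labelling for $U$, and $E_k\le2^{T_k}$.
\end{proof}

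\section{Function spaces from tame semilattices}\label{sec:positive}

We first construct approximate infima in $Y_S$. The infimum of a family of trees is formed from the root downwards. At each node we select a range of set sizes on which the family hardly changes, and we store the labels of the current scale in the first letter of the words.

\begin{proposition}\label{prop:inf}
Let $K$ be $S$-tame, let $U$ be a Scott-open neighbourhood of $x\in K$, and let $j\in\N$. There are a Scott-open $V\ni x$ and a monotone map $h$, from the monotone maps $K\to Y_S$ to $Y_S$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $h(f)\le f(z)$ for every $z\in V$;
\item if $y\le f(z)$ for every $z\in U$, then $\delta_j(y)\le h(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\alpha=2^{-j}$ and $k_0=j+8$. Choose $V$ and a labelling for $U$ by Lemma~\ref{lem:trim}. For each $k$, fix a surjection from $\Sigma_k$ onto the nonempty subsets of $[E_k]$; we say that a letter \emph{names} its image. For finite $Z\subseteq V$ put
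\[
\lVert Z\rVert_k=\sup_{i\ge k}\log_{n_i}|\lambda_i(Z)|,\qquad\lVert\varnothing\rVert_k=0 .
\]
Define
\[
\gamma_k=\alpha\sigma_k/4,\qquad L_k=2^{j+7}/\sigma_k,\qquad\tau_1=1,\qquad d_k=\tau_k/L_k,\qquad\tau_{k+1}=d_k/2 .
\]
Then $\tau_{k+1}=2^{-k_0k}\sigma_1\cdots\sigma_k$, so (C3) gives
\begin{equation}\label{eq:room}
5\le N_k\le n_k^{d_k/2}\qquad(k\ge k_0).
\end{equation}
The labels below $k_0$ are trivial and the $d_k$ decrease. Hence, for every $k$, a union of five sets with $\lVert\cdot\rVert_k\le s$ has $\lVert\cdot\rVert_k\le s+d_k/2$.

In this proof we use the conventions $p(\top)=3\one$ and $m(\top)=-1$. Then $p$ is monotone and $m$ is antitone on admissible trees. A \emph{$k$-input} is a pair $(g,t)$, where $t\ge0$ and $g$ is an antitone map from $\{Z:\lVert Z\rVert_k\le t+\tau_k\}$, ordered by inclusion, to the admissible $k$-trees of position at least $-3\one$. We associate a $k$-tree $\Theta_k(g,t)$ with each $k$-input.

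For $0\le s\le t+\tau_k$ put
\begin{gather*}
\mu(s)=\inf\{p(g(Z)):\lVert Z\rVert_k\le s\}\in\R^4,\qquad
M(s)=\max\{m(g(Z)):\lVert Z\rVert_k\le s\},\\
\Phi(s)=M(s)+1+\gamma_k^{-1}\sum_{i=1}^4(3-\mu_i(s)).
\end{gather*}
Each summand of $\Phi$ is nondecreasing in $s$, and
\[
0\le\Phi\le6\cdot2^k+1+24/\gamma_k<L_k .
\]
Let $i$ be the largest integer in $[0,L_k]$ with $\Phi(t+id_k)\ge i$, and from now on put $s=t+id_k$. Then $i<L_k$ and $\Phi(s+d_k)<\Phi(s)+1$. Therefore
\begin{equation}\label{eq:stable}
M(s+d_k)=M(s)=:m^*,\qquad\lVert\mu(s)-\mu(s+d_k)\rVert\le\gamma_k .
\end{equation}

If $m^*=-1$, put $\Theta_k(g,t)=\top$. Otherwise its root has the position
\[
p=\mu(s+d_k)-\alpha\one ,
\]
and its counter is $m^*$ if $k<k_0$ and $m^*+1$ if $k\ge k_0$. Let $I$ be a context of this length, and let $\lVert Z\rVert_{k+1}\le s+d_k$.
\begin{itemize}
\item If $k<k_0$, put $I'=I$ and $Z_I=Z$.
\item If $k\ge k_0$, obtain $I'$ from $I$ by deleting first letters. Among the sets named by these first letters, take those with at most $n_k^{s+d_k/2}$ elements, and let $A$ be their union. Put $Z_I=Z\cap\lambda_k^{-1}(A)$.
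\end{itemize}
In both cases $\lVert Z_I\rVert_k\le s+d_k$; in the second case this follows from \eqref{eq:room}. So $g(Z_I)$ is defined and has counter at most $m^*$. Put
\[
g_I(Z)=\begin{cases}g(Z_I)_{I'},&m(g(Z_I))=m^*,\\ \top,&\text{otherwise}.\end{cases}
\]
If $y\le y'$ are trees with $m(y)\le m^*=m(y')$, then $m(y)=m^*$ and $y_J\le y'_J$ for all $J$. Together with (T2), this shows that $g_I(Z)$ is antitone in both $Z$ and $I$. Hence $(g_I,s+d_k/2)$ is a $(k+1)$-input, and we define
\[
\Theta_k(g,t)_I=\Theta_{k+1}(g_I,s+d_k/2).
\]
This determines each node of $\Theta_k(g,t)$ after finitely many steps.

\medskip
\noindent{\bf Claim 1.} If $t\ge t'$ and $g\le g'$ on the domain of $g'$, then $\Theta_k(g,t)\le\Theta_k(g',t')$.

We prove the relation $\le_n$ for all $k$ by induction on $n$. Mark the data of $(g',t')$ by primes. Since $\Phi\ge\Phi'$ and $t\ge t'$, we have $i\ge i'$ and $s\ge s'$. Thus $m^*\ge m^{*\prime}$ and $\mu(s+d_k)\le\mu'(s'+d_k)$. Only the case $m^*=m^{*\prime}\ge0$ needs further argument. In that case the set $Z_I$ formed with $s$ contains the one formed with $s'$. The observation on counters above gives $g_I\le g'_I$, and the induction hypothesis applies to the subtrees.

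\medskip
\noindent{\bf Claim 2.} The tree $y=\Theta_k(g,t)$ is admissible.

All its subtrees have the same form, so it suffices to check the root, assuming $m^*\ge0$. Among the sets with $\lVert\cdot\rVert_k\le s$, choose one that attains $M(s)$, and four that attain the coordinates of $\mu(s)$ up to $\gamma_k$. Their union $Z^*$ satisfies $\lVert Z^*\rVert_k\le s+d_k/2$. By \eqref{eq:stable}, the tree $g(Z^*)$ has counter $m^*$, and its position $p^*$ satisfies
\[
p^*-(\alpha+2\gamma_k)\one\le p\le p^*-\alpha\one .
\]
In particular $\nu(p)\ge\nu(p^*)+\alpha$ and $|\ell(p)|\le|\ell(p^*)|+4\gamma_k$. Since $4\gamma_k=\alpha\sigma_k$, and $2^k\alpha\ge1$ for $k\ge k_0$, condition (T1) follows from (T1) for $g(Z^*)$.

The subtrees $y_I$ are antitone in $I$ by Claim~1. Every value of $g_I$ has position at least $\mu(s+d_k)$, so $p(y_I)\ge p$. This is (T2).

Let $w$ be a witness of $g(Z^*)$. If $k<k_0$, take $I=\{w\}$. If $k\ge k_0$, take $I=\{cw\}$, where the letter $c$ names $\lambda_k(Z^*)$, or is arbitrary if $Z^*$ is empty. Then $g_I(Z^*)=g(Z^*)_{\{w\}}$. Since $\lVert Z^*\rVert_{k+1}\le s+d_k/2$, we get $y_I\ne\top$ and
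\[
p(y_I)\le p^*+(\sigma_k\nu(p^*)-\alpha)\one\le p+(\sigma_k\nu(p^*)+2\gamma_k)\one\le p+\sigma_k\nu(p)\one .
\]
This is (T3).

\medskip
\noindent{\bf Claim 3.} If $\lVert Z\rVert_k\le t$, then $\Theta_k(g,t)\le g(Z)$.

We may assume $g(Z)\ne\top$. Then $m^*\ge m(g(Z))$ and $p\le p(g(Z))$. For $k\ge k_0$ the counter drops, and we are done. For $k<k_0$ use downward induction on $k$. Either the counter drops, or $g_I(Z)=g(Z)_I$ for all $I$ and the induction hypothesis applies.

\medskip
\noindent{\bf Claim 4.} If $k\le j$ and an admissible $k$-tree $y$ lies below all values of $g$, then $\delta_j(y)\le\Theta_k(g,t)$, where $\delta_j$ denotes the operation on trees.

We may assume $m^*\ge0$. Then $m(y)\ge m^*$ and $p(y)-\alpha\one\le p$. Since $k<k_0$, the counter of $\Theta_k(g,t)$ is $m^*$. So the counter drops if $k=j$ or $m(y)>m^*$. In the remaining case $y_I$ lies below all values of $g_I$, and we use downward induction on $k$.

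\medskip
Now let $f:K\to Y_S$ be monotone. Put $g(\varnothing)=\top$, and $g(Z)=f(\bigwedge Z)$ for nonempty $Z$ with $\lVert Z\rVert_1\le1$. All these meets lie in $U$. Define $h(f)=\Theta_1(g,0)$ if $g$ omits the value $\bot$ and this tree belongs to $Y_S$, and $h(f)=\bot$ otherwise. Claims~1 and~2 show that $h$ is monotone. Claim~3, applied to singletons, gives (i). Claims~2 and~4 give (ii).
\end{proof}

We apply this proposition to the semilattice $[K\to K]$ at the identity map.

\begin{theorem}\label{thm:positive}
If $K$ is $S$-tame, then $[K\to Y_S]$ belongs to $\omega\mathbf{FS}$.
\end{theorem}

\begin{proof}
Write $D=[K\to Y_S]$. By Proposition~\ref{prop:tame}, $[K\to K]$ is $S$-tame. Let $(\mathcal U_j)$ be a decreasing base of Scott-open neighbourhoods of $\id_K$, and let $\mathcal V_j$ and $h_j$ be given by Proposition~\ref{prop:inf} for $\mathcal U_j$ and $j$. Using the notation after Lemma~\ref{lem:limit}, define a monotone map $\Delta_j:D\to D$ by
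\[
\Delta_j(f)=\varphi^-,\qquad\text{where}\quad\varphi(x)=\delta_j\bigl(h_j(g\mapsto f(g(x)))\bigr).
\]

For $x,x'\in K$, let $g_{x,x'}(z)=z\wedge x'$ if $z\le x$, and $g_{x,x'}(z)=z$ otherwise. This map is Scott-continuous. By uniform continuity of the meet, it is uniformly close to $\id_K$ when $x$ and $x'$ are close. By Lemma~\ref{lem:exp} it then belongs to $\mathcal V_j$. Since $g_{x,x'}(x)\le x'$, there is a finite cover $\mathcal C_j$ of $K$ by metrically closed sets such that
\begin{equation}\label{eq:below}
\Delta_j(f)(x)\le\delta_j(f(x'))\qquad(f\in D,\ x,x'\in C\in\mathcal C_j).
\end{equation}

\medskip
\noindent{\bf Claim 1.} $D$ is a countably based domain, and $\Delta_j(f)$ converges to $f$ in the Scott topology.

Consider the maps $f'$ that send each $C\in\mathcal C_j$ into $\bigcup_{x'\in C}\Up\delta_j(f(x'))$. They form a compact-open neighbourhood of $f$, and by \eqref{eq:below} they all lie above $\Delta_j(f)$.

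Next let $f(Q)\subseteq U$, with $Q$ compact and $U$ Scott open. For $x\in Q$, choose $y\in U$ with $y\ll f(x)$, and a compact neighbourhood $Q_x$ of $x$ inside $W=f^{-1}(\Up y)$. For large $j$, every member of $\mathcal U_j$ maps $Q_x$ into $W$, and $\delta_j^2(y)\in U$. Then $\Delta_j(f)\ge\delta_j^2(y)$ on the interior of $Q_x$. By compactness, $\Delta_j(f)(Q)\subseteq U$ for large $j$. So $\Delta_j(f)$ converges to $f$ in the compact-open topology.

It follows that the maps $f'$ for which $\up f'$ is a compact-open neighbourhood of $f$ form a directed set with supremum $f$. They are way below $f$. Hence $D$ is a domain, and its Scott topology is the compact-open topology, which is second countable.

\medskip
\noindent{\bf Claim 2.} $D$ is an FS-domain.

Take the partition of $Y_S$ for $\delta_j$ from Proposition~\ref{prop:Y}. The \emph{type} of $f$ records, for each $C\in\mathcal C_j$, which classes meet $f(C)$. There are finitely many types. If $f$ and $f'$ have the same type and $x\in C$, then $f'(x)$ lies in the class of $f(x')$ for some $x'\in C$. So \eqref{eq:below} gives $\Delta_j(f)\le f'$.

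The map $\Delta_j'(f)=\bigvee_{f'\ll f}\Delta_j(f')$ is Scott-continuous and lies below $\Delta_j$. Put $\psi_j=\Delta_j'\circ\Delta_j'$. If $f_0$ is a fixed representative of the type of $f$, then $\psi_j(f)\le\Delta_j'(f_0)\le f$. Thus $\psi_j$ is separated by a finite set $M_j$. By Claim~1 and interpolation, $f'\ll f$ implies $f'\le\psi_j^2(f)$ for all large $j$.

We finish with the squaring argument used in \cite[Lemma~5.4]{HLZZ}. Fix $j$. Since $\psi_j(m)\ll m$, all large $i$ satisfy $\psi_j(m)\le\psi_i^2(m)$ for every $m\in M_j$. If $\psi_j(f)\le m\le f$, then
\[
\psi_j^2(f)\le\psi_j(m)\le\psi_i^2(m)\le\psi_i^2(f).
\]
Hence the finitely separated maps $\psi_j^2$ form a directed family with supremum $\id_D$.
\end{proof}

Together with Proposition~\ref{prop:K}, this proves Theorem~\ref{thm:pairs}(i).

\section{Missing scales destroy meet-continuity}\label{sec:negative}

We first show that the obstruction of Lemma~\ref{lem:grid} persists in every $Y_S$, however large the alphabets are. The reason is that a bounded number of witnesses serves a whole grid.

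\begin{lemma}\label{lem:peel}
Let $S\subseteq\N$ and $k\in\N$. There is no map $y$ from $B_k$ to the translates of trees in $Y_S\setminus\{\bot,\top\}$ such that $\lVert p(y(u))-u\rVert\le7\eta$ for all $u$, and $y(u)\le_ky(u')$ whenever $u\le u'$.
\end{lemma}

\begin{proof}
Suppose that $y$ exists, and write $\eps=\eps_k$. For $1\le j\le k+1$ let
\[
B^j=\Bigl\{u\in B_k:u\ge\Bigl(-2+\sum_{i<j}R_{i+1}\rho_i\Bigr)\one\Bigr\}.
\]
We construct maps $y^j$ on $B^j$, whose values are translates of depth $j$ subtrees, other than $\top$, of members of $Y_S$. We also construct antitone maps $\iota_j:B^j\to\{0,\ldots,R_j-1\}$. They will satisfy:
\begin{itemize}
\item[(a)] $p\circ y^j$ is monotone, and $\lVert p(y^j(u))-u\rVert\le7\eta+2\eta\sum_{i<j}2^{-i}$;
\item[(b)] if $u\le u'$ and $\iota_j(u)=\iota_j(u')$, then $y^j(u)\le_{k+1-j}y^j(u')$.
\end{itemize}
Start with $y^1=y$ and $\iota_1=0$. Let $j\le k$ and write $\rho=\rho_j$. The function
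\[
\kappa(u)=(6\cdot2^j+1)\iota_j(u)+m(y^j(u))
\]
is antitone by (b), takes values in $\{0,\ldots,R_{j+1}-1\}$, and determines both $\iota_j(u)$ and the counter. For $u\in B^{j+1}$ let $i=\iota_{j+1}(u)$ be the largest $i<R_{j+1}$ with $\kappa(u-i\rho\one)\ge i$. This defines an antitone map. Put $v(u)=u-(i+1)\rho\one$. Maximality gives $\kappa(v(u))\le i$. Hence $\kappa$ has the constant value $i$ on the order interval $[v(u),v(u)+\rho\one]$ of $B^j$.

Divide $[-2,2]^4$ into $N_j$ cubes of side $\rho/2$, and choose one point of $B^j$ from each cube that meets $B^j$. Let $w(u)$ be the point chosen from a cube containing $v(u)+(\rho/2)\one$. It lies in the interval above. For each chosen point $w$, fix a witness of $y^j(w)$, and let $I_i$ be the set of these witnesses for the points with $\kappa(w)=i$. For $i=\iota_{j+1}(u)$ the set $I_i$ is a context of the correct length, and we put
\[
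y^{j+1}(u)=y^j(v(u))_{I_i}-6\sigma_ji\one .
\]
By (b), (T2) and (T3), this tree is not $\top$, and
\begin{equation}\label{eq:sandwich}
p(y^j(v(u)))\le p\bigl(y^j(v(u))_{I_i}\bigr)\le p(y^j(w(u)))+6\sigma_j\one .
\end{equation}
So the error grows by at most $R_{j+1}(\rho+6\sigma_j)\le2\cdot2^{-j}\eta$.

Let $u\le u'$. If $\iota_{j+1}(u)=\iota_{j+1}(u')$, then $v(u)\le v(u')$ and $\kappa$ agrees at these two points. Hence $y^{j+1}(u)\le_{k-j}y^{j+1}(u')$. If $\iota_{j+1}(u)>\iota_{j+1}(u')$, then $w(u)\le v(u')$, and \eqref{eq:sandwich} gives $p(y^{j+1}(u))\le p(y^{j+1}(u'))$. This completes the induction.

The map $P=p\circ y^{k+1}$ is monotone, lies within $9\eta$ of the identity, and satisfies $|\ell(P(u))|\le6\sigma_{k+1}$. On $\Gamma_\eps\cap[-1,1]^4\subseteq B^{k+1}$ define
\[
q(u)=P(u)-\ell(P(u))e_1+12\sigma_{k+1}\rk(u)\one\in H .
\]
This map is monotone along arrows, and hence monotone. By (C2), $\lVert q(u)-u\rVert\le10\eta<1/32$ for all $u$, contrary to Lemma~\ref{lem:grid}.
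\end{proof}

Order $G_k$ by reachability. When the alphabet of depth $k$ is trivial, the obstruction passes from $B_k$ to $G_k$.

\begin{corollary}\label{cor:G}
If $k\notin S$, there is no monotone map $s:G_k\to Y_S\setminus\{\bot,\top\}$ with $\lVert p(s(b))-\pi(b)\rVert\le6\eta$ for all $b$.
\end{corollary}

\begin{proof}
Put $\zeta=\eta\eps_k/32$ and colour $b$ by the $(k,\zeta)$-outline of $s(b)$. Since $|\Sigma_k|=1$, at most $\chi_k$ colours occur. Choose the vertices $b_u$ by Lemma~\ref{lem:sparse}. For each arrow $u\to u'$ we obtain $s(b_u)\le_ks(b_{u'})+2\zeta\one$. Then $y(u)=s(b_u)+2\zeta\rk(u)\one$ contradicts Lemma~\ref{lem:peel}.
\end{proof}

The next result is Theorem~\ref{thm:pairs}(ii).

\begin{theorem}\label{thm:negative}
If $S\setminus S'$ is infinite, then $[[K_S\to Y_{S'}]\to Y_{S'}]$ is not meet-continuous.
\end{theorem}

\begin{proof}
Write $K=K_S$ and $Y=Y_{S'}$, and suppose that $[[K\to Y]\to Y]$ is meet-continuous. For $p\in H\cap(-3,3]^4$, let $c(p)\in Y$ be the tree with all counters $0$ and all positions $p$. The map $c$ is monotone. Fix a finite $\eta$-dense subset $P$ of $H\cap[-2,2]^4$, and put $c^\pm_p=c(p\pm3\eta\one)$ for $p\in P$.

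Let $W=\{(t,A)\in K:t>0\}$, and let $W\searrow y$ be the map with value $y$ on $W$ and $\bot$ elsewhere. Let
\[
Q_k=\{(t,A)\in K:t\ge1-1/k,\ A_i=\varnothing\text{ for }i<k\}.
\]
These closed upper sets decrease, and their intersection consists of the greatest element $1_K$.

\medskip
\noindent{\bf Claim 1.} There are $k\in S\setminus S'$ and a monotone map $h:[K\to Y]\to Y$ such that, for every $p\in P$:
\begin{itemize}
\item $h(W\searrow c_p^-)\ge\delta_{10}(c_p^-)$;
\item $h(f)\le c_p^+$ whenever $f(x)\le c_p^+$ for some $x\in Q_k$.
\end{itemize}

Put $F(f)=f(1_K)$. Define $g_k^p(f)=\top$ if $f(Q_k)\cap\dn c_p^+=\varnothing$, and $g_k^p(f)=c_p^+$ otherwise. These maps are Scott-continuous and increase with $k$. If $f(1_K)\nleq c_p^+$, then $g_k^p(f)=\top$ for large $k$. Thus $F\le\bigvee_kg_k^p$. Moreover, $F$ belongs to the Scott-open set
\[
\mathcal O=\{h:\delta_{10}(c_p^-)\ll h(W\searrow c_p^-)\text{ for all }p\in P\}.
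\]
Apply meet-continuity once for each $p\in P$, each time to the element of $\mathcal O\cap\dn F$ obtained before. This yields $h\in\mathcal O$ with $h\le g_k^p$ for all $p\in P$ and all large $k$. Choose such a $k$ in $S\setminus S'$.

\medskip
\noindent{\bf Claim 2.} There is a monotone map $b\mapsto f_b$ from $G_k$ to $[K\to Y]$ with the following property. Every value of $f_b$ on $W$ is $\top$ or has the form $c(v)$ with $\lVert v-\pi(b)\rVert\le\eta$, and a value of the second kind occurs on $Q_k$.

Write $\eps=\eps_k$. Directed paths in $G_k$ have length at most $16/\eps$. By the choice of $g$ in (C5), the directed path from $b$ to any $d\ge b$ is unique. Extend its image under $\pi$ by $\pi(d)+\eps e_3$ if $\pi(d)\notin H$, and let $r_d(b)$ be the first point of $H$ on the resulting path. Then $r_d:\dn d\to H$ is monotone, and
\[
\pi(b)\le r_d(b)\le\pi(b)+\eps\one .
\]
Fix an enumeration of $G_k$. For $x=(t,A)\in K$ put $J=A_k\cap\up b$ and
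\[
f_b(x)=\begin{cases}
\bot,&|A_k|\ge n_k^k,\\
\top,&|A_k|<n_k^k,\ J=\varnothing,\\
c\bigl(r_d(b)-\eps|J|\one\bigr),&|A_k|<n_k^k,\ d\text{ is the first element of }J.
\end{cases}
\]
When $b$ or $x$ increases, the set $J$ shrinks or stays the same. If it stays the same, so does $d$. If it shrinks, the decrease of $\eps|J|$ compensates for a change of $d$. Hence $f_b(x)$ is monotone in both variables. It depends on $x$ only through $A_k$, so $f_b$ is Scott-continuous.

On $W$ we have $|A_k|<n_k^k$, and $\eps n_k^k\le\eta$ by (C4). Finally, the point with $t=1$, $A_k=\{b\}$ and all other components empty lies in $Q_k$, and $f_b$ has a value of the second kind there.

\medskip
For $b\in G_k$ choose $p\in P$ within $2\eta$ of $\pi(b)$. By Claim~2, $f_b\ge W\searrow c_p^-$, and $f_b(x)\le c_p^+$ for some $x\in Q_k$. Claim~1 gives
\[
\delta_{10}(c_p^-)\le h(f_b)\le c_p^+ .
\]
Since $2^{-10}=\eta$, the element $h(f_b)$ is a tree whose position is within $6\eta$ of $\pi(b)$. The monotone map $b\mapsto h(f_b)$ contradicts Corollary~\ref{cor:G}.
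\end{proof}

\section{Counting the maximal cartesian closed categories}\label{sec:count}

\begin{theorem}\label{thm:family}
There are $2^{\mathfrak c}$ cartesian closed categories of pointed dcpos with second countable stably compact Scott spaces, no two of which lie in a common cartesian closed category of meet-continuous dcpos, or of core-compact dcpos.
\end{theorem}

\begin{proof}
Choose infinite sets $S_\xi\subseteq\N$, for $\xi<\mathfrak c$, whose pairwise intersections are finite. Let $\Xi\subseteq\mathfrak c$. Let $\mathcal K_\Xi$ be the class of compact semilattices that are $S$-tame for some finite, possibly empty, union $S$ of sets $S_\xi$ with $\xi\in\Xi$. Put
\[
\mathcal D_\Xi=\{D\in\omega\mathbf{FS}:[K\to D]\in\omega\mathbf{FS}\text{ for all }K\in\mathcal K_\Xi\}.
\]
Let $\mathbf C_\Xi$ consist of the dcpos isomorphic to $K\times D$ with $K\in\mathcal K_\Xi$ and $D\in\mathcal D_\Xi$. Since $D$ is a domain, the Scott topology of $K\times D$ is the product topology. It is therefore second countable and stably compact.

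Both classes contain the one-point dcpo and are closed under finite products. Moreover,
\[
[K\times D\to K'\times D']\cong[D\to[K\to K']]\times[D\to[K\to D']].
\]
The first factor belongs to $\mathcal K_\Xi$ by Proposition~\ref{prop:tame}. The second belongs to $\mathcal D_\Xi$, because for $K''\in\mathcal K_\Xi$ we have
\[
[K''\to[D\to[K\to D']]]\cong[D\to[K''\times K\to D']]\in\omega\mathbf{FS}.
\]
Thus $\mathbf C_\Xi$ is cartesian closed.

If $\xi\in\Xi$, then $K_{S_\xi}\in\mathbf C_\Xi$ by Proposition~\ref{prop:K}. If $\xi\notin\Xi$, then every member of $\mathcal K_\Xi$ is $(\N\setminus S_\xi)$-tame, so $Y_{\N\setminus S_\xi}\in\mathbf C_\Xi$ by Theorem~\ref{thm:positive}. Hence a cartesian closed category containing $\mathbf C_\Xi$ and $\mathbf C_{\Xi'}$, where $\Xi\ne\Xi'$, contains both $K_{S_\xi}$ and $Y_{\N\setminus S_\xi}$ for some $\xi$. By Theorem~\ref{thm:negative} it has an object $X$ that is not meet-continuous. By Proposition~\ref{prop:JJL} its object $[X\to X]$ is not core-compact.
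\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A second countable locally compact sober space is determined by its lattice of open sets. This is a countably based continuous lattice, so it is determined by the way-below relation on a countable basis. Hence each of the two ambient categories has at most $\mathfrak c$ isomorphism classes of objects, and at most $2^{\mathfrak c}$ cartesian closed subcategories.

The union of a chain of cartesian closed categories of dcpos is cartesian closed. By Zorn's lemma, each $\mathbf C_\Xi$ lies in a maximal one within the ambient category. All objects of the ambient category are core-compact, so Theorem~\ref{thm:family} shows that different sets $\Xi$ give different maximal categories.
\end{proof}

The lower bound does not depend on a countability or separation assumption on the ambient category.

\begin{corollary}
Let $\mathcal F$ be a family of cartesian closed categories, each consisting of meet-continuous dcpos or of core-compact dcpos. If every cartesian closed category of pointed stably compact dcpos lies in a member of $\mathcal F$, then $\mathcal F$ has at least $2^{\mathfrak c}$ members.
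\end{corollary}

\begin{proof}
No member of $\mathcal F$ contains two of the categories in Theorem~\ref{thm:family}.
\end{proof}

\begin{remark}
The construction needs FS-domains that are not RB-domains. A compact semilattice $K$ is a stably compact web space in its Scott topology. If $Y$ is an RB-domain, then $[K\to Y]$ is an RB-domain by \cite{LuanLi}, and so $[[K\to Y]\to Y]$ is meet-continuous by \cite{HLZZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abbadini}
M.~Abbadini, Formal squares over the unit square separate FS-domains from RB-domains, arXiv:2608.08681, 2026.

\bibitem{AJ}
S.~Abramsky and A.~Jung, Domain theory, in \emph{Handbook of Logic in Computer Science}, Vol.~3, Clarendon Press, Oxford, 1994, pp.~1--168.

\bibitem{ChenFunction}
Y.~Chen, A function space characterization of RB-domains, arXiv:2609.20187, 2026.

\bibitem{ChenCone}
Y.~Chen, Cone domains separate FS-domains from RB-domains, arXiv:2607.02251, 2026.

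\bibitem{CKL}
Y.~Chen, H.~Kou, and Z.~Lyu, FS-domains are not always RB-domains, arXiv:2607.00568, 2026.

\bibitem{Erne}
M.~Ern\'e, Infinite distributive laws versus local connectedness and compactness properties, \emph{Topology and its Applications} 156 (2009), 2054--2069.

\bibitem{FV}
T.~Feder and M.~Y.~Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, \emph{SIAM Journal on Computing} 28 (1998), 57--104.

\bibitem{Gierz}
G.~Gierz, K.~H.~Hofmann, K.~Keimel, J.~D.~Lawson, M.~Mislove, and D.~S.~Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{GL}
J.~Goubault-Larrecq, \emph{Non-Hausdorff Topology and Domain Theory}, Cambridge University Press, 2013.

\bibitem{HLZZ}
H.~He, Q.~Li, C.~Zhou, and X.~Zhou, Meet-continuity of Scott function spaces, arXiv:2611.36785, 2026.

\bibitem{JiaThesis}
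X.~Jia, \emph{Meet-Continuity and Locally Compact Sober Dcpos}, Ph.D. thesis, University of Birmingham, 2018.

\bibitem{JJKLZ}
X.~Jia, A.~Jung, H.~Kou, Q.~Li, and H.~Zhao, All cartesian closed categories of quasicontinuous domains consist of domains, \emph{Theoretical Computer Science} 594 (2015), 143--150.

\bibitem{JJL}
X.~Jia, A.~Jung, and Q.~Li, A dichotomy result for locally compact sober dcpos, \emph{Houston Journal of Mathematics} 45 (2019), 935--951.

\bibitem{JungCCC}
A.~Jung, \emph{Cartesian Closed Categories of Domains}, CWI Tracts, Vol.~66, Amsterdam, 1989.

\bibitem{Jung90}
A.~Jung, The classification of continuous domains, in \emph{Proceedings of the Fifth Annual IEEE Symposium on Logic in Computer Science}, 1990, pp.~35--40.

\bibitem{KLL}
H.~Kou, Y.-M.~Liu, and M.-K.~Luo, On meet-continuous dcpos, in \emph{Domain Theory, Logic and Computation}, Springer, Dordrecht, 2003, pp.~117--135.

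\bibitem{Lawson70}
J.~D.~Lawson, Lattices with no interval homomorphisms, \emph{Pacific Journal of Mathematics} 32 (1970), 459--465.

\bibitem{Lawson73}
J.~D.~Lawson, Intrinsic topologies in topological lattices and semilattices, \emph{Pacific Journal of Mathematics} 44 (1973), 593--602.

\bibitem{LuanLi}
W.~Luan and Q.~Li, Function spaces, web spaces, and Lawson-compactness in domain theory, arXiv:2609.11671, 2026.

\bibitem{NR}
J.~Ne\v{s}et\v{r}il and V.~R\"odl, Chromatically optimal rigid graphs, \emph{Journal of Combinatorial Theory, Series B} 46 (1989), 133--141.

\bibitem{Smyth}
M.~B.~Smyth, The largest cartesian closed category of domains, \emph{Theoretical Computer Science} 27 (1983), 109--119.

\end{thebibliography}
\end{document}
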